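\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bD}{\mathbb D}
\newcommand{\w}{{\rm w}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The dichotomy for locally compact groups]{A convexity proof of the dichotomy for metrizable locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferrer, Hern\'andez and T\'arrega proved that a sequence in a metrizable locally compact group has a subsequence which is weak Cauchy or forms an infinite $I_0$ set. We give a short proof of their theorem. Averaging positive definite functions over shrinking neighbourhoods of the terms of the sequence turns the problem into one about a single compact convex set of scalar sequences. That problem is settled by Choquet's theorem and a combinatorial lemma of Rosenthal, whose proof is included. No direct integrals, spaces of representations or reductions to subgroups are needed.
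\end{abstract}

\thanks{{\em 2020 Mathematics Subject Classification.} Primary 22D05; 43A46. Secondary 43A35; 46A55.\\
{\em Key Words and Phrases:} Locally compact group; $I_0$ set; Weak compactification; Positive definite function; Extreme point.}


\maketitle

\section{Introduction}

By Rosenthal's theorem \cite{Rosenthal1974}, a bounded sequence in a Banach space can fail to have a weak Cauchy subsequence only if one of its subsequences is equivalent to the unit vector basis of $\ell_1$. Ferrer, Hern\'andez and T\'arrega \cite{FHT} found the counterpart of this statement for metrizable locally compact groups, with interpolation sets in place of the $\ell_1$-basis. The purpose of this note is to give a simpler proof of their theorem. We begin with the terminology.

Let $G$ be a locally compact group with identity $e$. We write $I(G)$ for the set of \emph{pure} positive definite functions, that is, the functions $g\mapsto\langle\sigma(g)v,v\rangle$, where $\sigma$ is a continuous irreducible unitary representation of $G$ and $v$ is any vector in its Hilbert space. In particular, $0\in I(G)$. The \emph{weak compactification} $\w G$ is the closure of the range of the map
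$$
G\longrightarrow\prod_{\varphi\in I(G)}\overline{\varphi(G)},\qquad g\longmapsto(\varphi(g))_{\varphi\in I(G)}.
$$
This map is injective by the Gelfand--Raikov theorem, and we regard $G$ as a subset of the compact Hausdorff space $\w G$. Every $\varphi\in I(G)$ has a continuous extension $\widetilde\varphi$ to $\w G$, namely the corresponding coordinate. As in \cite{FHT}, a sequence $\{g_n\}_{n<\omega}$ is \emph{weak Cauchy} if $\{\varphi(g_n)\}_{n<\omega}$ converges for all $\varphi\in I(G)$, and $E\subseteq G$ is an \emph{$I_0$ set} if each bounded function $E\to\C$ is the restriction of a member of $C(\w G)$.

For abelian groups, $\w G$ is the Bohr compactification and $I_0$ sets go back to Hartman and Ryll-Nardzewski \cite{Hartman1964}. Van Douwen \cite{Douwen1990} found an infinite $I_0$ set inside every infinite subset of a discrete abelian group, and Galindo and Hern\'andez \cite{GH1999} did the same for non-precompact subsets of locally compact abelian groups. Without commutativity, weak Cauchy sequences may tend to infinity, as they do in $SL_2(\R)$. This is why the general result takes the form of a dichotomy.

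The proof in \cite{FHT}, which is the only one we know of, first passes to an open Polish subgroup $H$. A metric-valued version of Rosenthal's dichotomy is then applied, one dimension at a time, on the Polish spaces of irreducible representations of $H$. To return to $G$, one alternative needs Mautner's direct integral decomposition \cite{Mautner1950}, and the other needs a result of Bichteler \cite{Bichteler1969} on extending irreducible representations. The same two tools underlie the later study of the weak topology in \cite{FH2021}.

Our proof replaces these steps with one affine map. It sends a positive definite function $\varphi$ to the sequence of its averages over the sets $g_nV_n$, where the neighbourhoods $V_n$ shrink to $e$. Smoothing by an approximate identity is a standard device; the point here is to use the same index $n$ for $g_n$ and for $V_n$. The resulting sequence depends weak$^*$ continuously on $\varphi$, and it differs from $\{\varphi(g_n)\}_{n<\omega}$ only by a null sequence. Thus we may work in a metrizable compact convex set, however large $G$ is.

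Besides the Krein--Milman theorem and basic topology and integration, we use two textbook facts. The first can be found in \cite[Sections 1 and 3]{Phelps}, and the second in \cite[Section 3.3]{Folland}. The set of extreme points of a convex set $K$ is denoted by $\ext K$.

\begin{thm}[G. Choquet]\label{choquet}
Let $K$ be a metrizable compact convex subset of a Hausdorff locally convex space. Then $\ext K$ is a $G_\delta$ subset of $K$, and for each $x\in K$ there is a Borel probability measure $\mu$ on $\ext K$ such that $f(x)=\int f\,d\mu$ for every continuous linear functional $f$.
\end{thm}

\begin{fact}\label{states}
Let $G$ be a locally compact group and let $P$ be the set of continuous positive definite functions $\varphi$ on $G$ with $\varphi(e)\leq1$. Equivalently, $P$ consists of the functions $\langle\sigma(\cdot)v,v\rangle$ with $\sigma$ a continuous unitary representation and $\|v\|\leq 1$. Then $P$ is a convex, weak$^*$ compact subset of $L^1(G)^*$, and $\ext P\subseteq I(G)$.
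\end{fact}

The note has two further sections. Section 2 involves no groups and proves a dichotomy for compact convex sets of sequences. Section 3 deduces from it the main theorem of \cite{FHT}, which reads as follows.

\begin{mainthm}[Ferrer, Hern\'andez, T\'arrega]\label{main}
Every sequence $\{g_n\}_{n<\omega}$ in a metrizable locally compact group $G$ has a weak Cauchy subsequence, or a subsequence whose terms are distinct and form an $I_0$ set.
\end{mainthm}

\section{Sets of bounded sequences}

Let $\bD$ be the closed unit disc of $\C$, and give $\bD^\omega\subseteq\C^\omega$ the product topology. By a \emph{separated pair} we mean a pair $D=(D_0,D_1)$ of open discs in $\C$ with centres in $\Q+i\Q$, rational radii and disjoint closures. There are countably many such pairs.

\begin{defn}
Let $X\subseteq\bD^\omega$ and let $L\subseteq\omega$ be infinite.
\begin{enumerate}[(a)]
\item $X$ \emph{converges along} $L$ if $\lim_{n\in L}x(n)$ exists for every $x\in X$.
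\item $X$ \emph{shatters} $L$ if there is a separated pair $(D_0,D_1)$ such that, for every partition $L=L_0\sqcup L_1$, some $x\in X$ satisfies $x(n)\in D_0$ for all $n\in L_0$ and $x(n)\in D_1$ for all $n\in L_1$.
\end{enumerate}
\end{defn}

\subsection{Polish sets of sequences}

The following lemma is a form of Rosenthal's dichotomy for continuous functions on a Polish space (see \cite{Rosenthal1974,Rosenthal1977,BFT,Todorcevic}). Neither the statement nor the method, a diagonal argument followed by a Cantor scheme, is new. We give the proof so that the whole argument can be checked here.

\begin{lem}[H. P. Rosenthal]\label{rosenthal}
If $X$ is a non-empty $G_\delta$ subset of $\bD^\omega$, then there is an infinite $L\subseteq\omega$ such that $X$ converges along $L$ or shatters $L$.
\end{lem}

\begin{proof}
The space $X$ is Polish. Fix a compatible complete metric and a countable base for it; open sets and closures will refer to $X$. For a separated pair $D$ and an infinite $M\subseteq\omega$, put
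$$
Y(D,M)=\bigl\{x\in X:\ \{n\in M: x(n)\in D_i\}\text{ is infinite for }i=0,1\bigr\}.
$$
Note that $Y(D,N)\subseteq Y(D,M)$ whenever $N\setminus M$ is finite.

List as $(B^k,D^k)$, $k<\omega$, all the choices of a basic open set and a separated pair, and let $M_0=\omega$. If $M_k$ has an infinite subset $N$ with $B^k\cap Y(D^k,N)=\emptyset$, let $M_{k+1}$ be such a subset; otherwise let $M_{k+1}=M_k$. Take an infinite $M\subseteq\omega$ with $M\setminus M_k$ finite for all $k$. Then, for every open set $U$, separated pair $D$ and infinite $N\subseteq M$,
\begin{equation}\label{stable}
U\cap Y(D,M)\neq\emptyset\quad\Longrightarrow\quad U\cap Y(D,N)\neq\emptyset.
\end{equation}
It is enough to check this when $(U,D)=(B^k,D^k)$. If $U$ misses $Y(D,N)$, then $N\cap M_k$ was an admissible choice at stage $k$. Hence $U$ misses $Y(D,M_{k+1})$, which contains $Y(D,M)$.

If $X$ converges along $M$, we take $L=M$. Otherwise some $x\in X$ has two different cluster values along $M$, so we can fix $D=(D_0,D_1)$ for which $Y=Y(D,M)$ is non-empty.

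\medskip
\noindent\emph{Claim. If an open set $U$ meets $Y$ and $i\in\{0,1\}$, then the open set $\{x\in U:x(n)\in D_i\}$ meets $Y$ for all but finitely many $n\in M$.}
\medskip

Suppose that the exceptional indices form an infinite set $N$. By \eqref{stable} there is $x\in U\cap Y(D,N)$. Then $x\in U\cap Y$ and $x(n)\in D_i$ for some $n\in N$, contrary to the definition of $N$. This proves the Claim.

We now choose $n_0<n_1<\cdots$ in $M$ and open sets $U_s$ meeting $Y$, indexed by the finite binary strings $s$. Start with $U_\emptyset=X$. Once the sets $U_s$ with $s\in\{0,1\}^k$ are known, the Claim gives an $n_k\in M$, larger than the preceding ones, such that each of the finitely many sets $\{x\in U_s:x(n_k)\in D_i\}$ contains a point of $Y$. Let $U_{si}$ be an open ball around that point, so small that
$$
\overline{U_{si}}\subseteq\{x\in U_s:x(n_k)\in D_i\}\qquad\text{and}\qquad\diam U_{si}\leq 2^{-k}.
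$$
Given $t\in\{0,1\}^\omega$, completeness provides a point $x\in\bigcap_k U_{t|k}$, and $x(n_k)\in D_{t(k)}$ for all $k$. Thus $X$ shatters $L=\{n_k:k<\omega\}$.
\end{proof}

\subsection{Compact convex sets of sequences}

For a compact convex set we can have convergence on the whole set in the first alternative, and shattering by extreme points in the second. The passage from the extreme points to the whole set is Rainwater's argument \cite{Rainwater}. Rosenthal-type methods have been used on extreme points and on boundaries before, in connection with weak compactness, by Bourgain and Talagrand \cite{BT} and by Pfitzner \cite{Pfitzner}.

\begin{prop}\label{convex}
If $K\subseteq\bD^\omega$ is non-empty, compact and convex, then there is an infinite $L\subseteq\omega$ such that $K$ converges along $L$ or $\ext K$ shatters $L$.
\end{prop}

\begin{proof}
By Theorem \ref{choquet}, Lemma \ref{rosenthal} applies to $X=\ext K$. So we may suppose that $\ext K$ converges along some infinite $L$. For $x\in K$, Theorem \ref{choquet} gives a probability measure $\mu$ with
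$$
x(n)=\int_{\ext K}y(n)\,d\mu(y)\qquad\text{for all }n<\omega.
$$
By dominated convergence, $\lim_{n\in L}x(n)$ exists.
\end{proof}

\section{The dichotomy for locally compact groups}

Let $\lambda$ be a left Haar measure on $G$, and let $P$ be the set described in Fact \ref{states}, with its weak$^*$ topology.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
A constant subsequence is weak Cauchy, so we may assume that the sequence takes infinitely many values. Every infinite Hausdorff space has an infinite discrete subspace. After passing to a subsequence, we may therefore assume that the $g_n$ are distinct and form a discrete subspace of $\w G$.

As $G$ is metrizable, $e$ has a decreasing base $\{V_n\}_{n<\omega}$ of compact neighbourhoods. Define $T\colon P\to\bD^\omega$ by
$$
(T\varphi)(n)=\frac{1}{\lambda(V_n)}\int_{g_nV_n}\varphi\,d\lambda .
$$
Each coordinate of $T$ is integration against a function in $L^1(G)$. Hence $T$ is affine and continuous, and $K=T(P)$ is compact and convex. Moreover, for every $\varphi=\langle\sigma(\cdot)v,v\rangle\in P$,
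\begin{equation}\label{null}
\begin{split}
|(T\varphi)(n)-\varphi(g_n)|&\leq\sup_{h\in V_n}|\varphi(g_nh)-\varphi(g_n)|\\
&\leq\sup_{h\in V_n}\|\sigma(h)v-v\|\longrightarrow0\qquad(n\to\infty).
\end{split}
\end{equation}
Let $L$ be the infinite set that Proposition \ref{convex} provides for $K$.

\medskip
\noindent\emph{Case 1: $K$ converges along $L$.} By \eqref{null}, $\lim_{n\in L}\varphi(g_n)$ exists for all $\varphi\in P$. Every member of $I(G)$ is a multiple of a member of $P$, so $\{g_n\}_{n\in L}$ is weak Cauchy.

\medskip
\noindent\emph{Case 2: $\ext K$ shatters $L$,} say with the separated pair $(D_0,D_1)$. We show that $E=\{g_n:n\in L\}$ is an $I_0$ set. Take any partition $L=L_0\sqcup L_1$ and put $E_i=\{g_n:n\in L_i\}$. Choose $x\in\ext K$ with $x(n)\in D_i$ for $n\in L_i$, $i=0,1$.

Since $x$ is extreme, $T^{-1}(x)$ is a non-empty closed face of $P$. By the Krein--Milman theorem this face has an extreme point $\varphi$, which is then extreme in $P$. Thus $\varphi\in I(G)$ by Fact \ref{states}, and $T\varphi=x$.

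It follows that $E_0$ and $E_1$ have disjoint closures in $\w G$. For suppose that $p$ belongs to both closures. As $E$ is discrete, $p\notin E$. Hence, for $i=0,1$, the point $p$ lies in the closure of every cofinite subset of $E_i$, and \eqref{null} yields
$$
\dist(\widetilde\varphi(p),D_i)\leq\limsup_{n\in L_i}\dist(\varphi(g_n),D_i)\leq\limsup_{n\in L_i}|\varphi(g_n)-x(n)|=0.
$$
This is impossible, because $\overline{D_0}\cap\overline{D_1}=\emptyset$.

Finally, let $j\colon\beta L\to\w G$ be the continuous extension of $n\mapsto g_n$. Two distinct ultrafilters on $L$ contain complementary sets $L_0$ and $L_1$, so $j$ sends them into the disjoint sets $\overline{E_0}$ and $\overline{E_1}$. Therefore $j$ is injective, and by compactness it is a homeomorphism onto $\overline E$. Every bounded function on $E$ thus extends continuously to $\overline E$, and from there to $\w G$ by Tietze's theorem.
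\end{proof}

\begin{rem}
The averages in the definition of $T$ cannot simply be replaced by the values $\varphi(g_n)$, since point evaluations need not be continuous on $P$. For instance, the characters $t\mapsto e^{ikt}$ of $\R$ tend weak$^*$ to zero as $k\to\infty$, although they all take the value $1$ at the origin.
\end{rem}

\begin{rem}
Metrizability was used only to choose the base $\{V_n\}_{n<\omega}$; the group need not be separable or $\sigma$-compact. The hypothesis cannot be omitted: it is observed at the end of \cite[Section 3]{FHT} that, consistently with ZFC, the dichotomy fails in a non-metrizable compact group.
\end{rem}

\end{document}
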